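\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{locallemma}{The Lov\'asz local lemma}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cosigma}{\widehat{\sigma}}
\newcommand{\eps}{\varepsilon}

\title{A Simpler Procedure for Colouring Graphs\\ of Bounded Local Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hurley, de Joannis de Verclos and Kang proved that a graph of maximum degree $\Delta$ whose neighbourhoods each span at most $(1-\sigma)\binom{\Delta}{2}$ edges has chromatic number at most $(1-\sigma/2+\sigma^{3/2}/6+o(1))\Delta$. We give a short proof that uses only elementary inequalities and the symmetric Lov\'asz local lemma. It yields the slightly stronger bound $(2/(2+\sigma)+o(1))\Delta$, in which the coefficient of $\Delta$ is within $O(\sigma^2)$ of the optimum as $\sigma\to0$. The same argument improves their bound for graphs of bounded codegree.
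\end{abstract}

\section{Introduction}

A greedy procedure colours any graph of maximum degree $\Delta$ with $\Delta+1$ colours, and a clique needs them all. This prompts a basic question.
\begin{quote}\em
What proportion of these colours can be saved if no neighbourhood is close to being a clique?
\end{quote}
When neighbourhoods are very sparse, almost all can be saved. Johansson~\cite{Joh96} showed that $O(\Delta/\log\Delta)$ colours suffice for triangle-free graphs, and Molloy~\cite{Mol19} brought the implied constant down to $1+o(1)$. Alon, Krivelevich and Sudakov~\cite{AKS99} extended Johansson's theorem to neighbourhoods of vanishing density, a regime in which Pirot and Hurley~\cite{PiHu21} later found a short counting proof. These results do not help when only a small proportion of the edges is missing from each neighbourhood.

Call a graph $G$ \emph{$\sigma$-sparse} if each of its neighbourhoods spans at most $(1-\sigma)\binom{\Delta(G)}{2}$ edges. In their work on the strong chromatic index, Molloy and Reed~\cite{MoRe97} showed that such graphs satisfy $\chi(G)\le(1-\eps)\Delta(G)$ for large $\Delta(G)$, with a saving of $\eps=0.0238\sigma$. Bruhn and Joos~\cite{BrJo18} raised the saving to $0.1827\sigma-0.0778\sigma^{3/2}$. By iterating the colouring procedure, Bonamy, Perrett and Postle~\cite{BPP22} reached $0.3012\sigma-0.1283\sigma^{3/2}$. The correct leading term was then obtained in the following result.

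\begin{theorem}[Hurley, de Joannis de Verclos and Kang~{\cite[Thm.~1.2]{HJK22}}]\label{thm:HJK}
For every $\iota>0$ there is $\Delta_0=\Delta_0(\iota)$ with the following property. If $0<\sigma\le1$ and $G$ is $\sigma$-sparse with $\Delta(G)\ge\Delta_0$, then
\[
\chi(G)\le\left(1-\frac{\sigma}{2}+\frac{\sigma^{3/2}}{6}+\iota\right)\Delta(G).
\]
\end{theorem}

Our purpose is to give a short, self-contained proof of Theorem~\ref{thm:HJK}. The proof delivers a little more.

\begin{theorem}\label{thm:main}
For every $\iota>0$ there is $\Delta_0=\Delta_0(\iota)$ with the following property. If $0<\sigma\le1$ and $G$ is $\sigma$-sparse with $\Delta(G)\ge\Delta_0$, then
\[
\chi(G)\le\left(1-\frac{\sigma}{2+\sigma}+\iota\right)\Delta(G).
\]
\end{theorem}

\noindent
This implies Theorem~\ref{thm:HJK} over the whole range $0<\sigma\le1$, because
\begin{equation}\label{eq:compare}
\frac{\sigma}{2+\sigma}-\left(\frac{\sigma}{2}-\frac{\sigma^{3/2}}{6}\right)
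=\frac{\sigma^{3/2}(1-\sqrt{\sigma})(2-\sqrt{\sigma})}{6(2+\sigma)}\ge0.
\end{equation}
In the other direction, a clique of order $\lfloor\sqrt{1-\sigma}\cdot\Delta\rfloor$ with pendant vertices attached shows that no saving larger than $1-\sqrt{1-\sigma}$ is possible, cf.~\cite[Prop.~1.3]{HJK22}. So Theorem~\ref{thm:main} determines the optimal saving as $\sigma/2+O(\sigma^2)$, where Theorem~\ref{thm:HJK} leaves an error of order $\sigma^{3/2}$.

Theorem~\ref{thm:HJK} was applied in~\cite{HJK22} to the conjectures of Erd\H{o}s and Ne\v{s}et\v{r}il and of Reed, and it serves as a black box in recent work on strong edge-colouring~\cite{DHJKV26,HYY26}. Cheng and Wang~\cite{ChWa26} have since announced a proof of the former conjecture for large maximum degree, by a computer-assisted argument based on colour exchanges. The only earlier proof of Theorem~\ref{thm:HJK} that we know is the original one. (We have not been able to consult a recent preprint of Kang~\cite{Kan26} on the strong chromatic index, and make no comparison with it.)

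\subsubsection*{Structure of the paper}

Subsection~\ref{sub:Vu} states a variant of Theorem~\ref{thm:main} for bounded codegree, and Subsection~\ref{sub:prelim} fixes notation. Section~\ref{sec:proof} begins with a comparison of methods and then proves Theorem~\ref{thm:main}. The variant, which is not needed for the main result, is proved in Section~\ref{sec:Vu}.

\subsection{A further step towards Vu's conjecture}\label{sub:Vu}

A conjecture of Vu~\cite{Vu02} predicts that $\chi(G)\le(1-\cosigma+o(1))\Delta(G)$ if no two vertices of $G$ have more than $(1-\cosigma)\Delta(G)$ common neighbours. Under this hypothesis, the saving obtained in~\cite{HJK22} is the larger of $\cosigma/(1+2\cosigma)-(2\cosigma)^{3/2}$ and $\cosigma/2-\cosigma^{3/2}/6$. A small change to our proof gives the following saving, which by~\eqref{eq:compare} is at least as large as both.

\begin{theorem}\label{thm:Vu}
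For every $\iota>0$ there is $\Delta_0=\Delta_0(\iota)$ with the following property. If $0<\cosigma\le1$, $\Delta(G)\ge\Delta_0$, and any two adjacent vertices of $G$ have at most $(1-\cosigma)\Delta(G)$ common neighbours, then
\[
\chi(G)\le\left(1-\frac{\cosigma}{1+2\cosigma}+\iota\right)\Delta(G).
\]
\end{theorem}

\subsection{Graph theoretic notation and probabilistic preliminaries}\label{sub:prelim}

Graphs are finite and simple. We write $N(v)$ for the neighbourhood of $v$, $N[v]$ for $N(v)\cup\{v\}$, and $G[S]$ for the subgraph induced by $S$.

A \emph{random labelling} gives the vertices of a graph independent labels, each uniform in $[0,1]$. A vertex $w\in A$ is \emph{first in $A$} if its label is smaller than every other label in $A$. This has probability $1/|A|$, and conditionally on it the labels still order $A\setminus\{w\}$ uniformly at random. Hence, if $w\in A$ and $u\in B\subseteq A\setminus\{w\}$, then
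\begin{equation}\label{eq:first}
\Prob[w\text{ is first in }A\text{ and }u\text{ is first in }B]=\frac{1}{|A|\,|B|}.
\end{equation}

The one result we quote is the following.

\begin{locallemma}[\cite{ErLo75}]
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d\ge1$ of the others. If $4pd\le1$, then with positive probability none of them occurs.
\end{locallemma}

\section{Colouring graphs of bounded local density}\label{sec:proof}

The proof in~\cite{HJK22} has two parts. The first bounds the probability that a neighbourhood meets an independent set chosen by random priorities. It uses inclusion--exclusion to third order, and controls the triples by a coupling with a modified graph, integral estimates, and a theorem of Rivin~\cite{Riv02}. The second part iterates a random list colouring, carrying unused colours from one round to the next. It needs a regularisation for every colour, a version of Talagrand's inequality with exceptional outcomes~\cite{BrJo18}, and a quasirandomness lemma~\cite{BPP22}.

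We keep the central idea of~\cite{HJK22}, which is to study this probability for random priorities. From~\cite{BPP22} we keep the idea of iterating while maintaining sparsity. Two alterations make the tools just listed unnecessary.

The first is to count a pair of selected vertices in a neighbourhood only if one of them is first in that neighbourhood. Such pairs form a star, so they never overcount the repetitions and no correction for triples is required. Their probabilities are given exactly by~\eqref{eq:first}.

The second is to finish each colour class before using it. We repeat the sampling on the unchanged graph, and let each vertex be decided by the earliest sample that meets its closed neighbourhood. The resulting independent set contains each vertex with probability at least $(1+\sigma/2-o(1))/\Delta$. No colour is ever revisited, so there are no lists. We only need upper bounds on what remains after deleting a batch of such sets, and Markov's inequality supplies these.

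The other ingredients are classical. The independent set $\bI$ below is the one from the probabilistic proof of the Caro--Wei bound~\cite{AlSp16}, and sampling it in rounds is reminiscent of Luby's algorithm~\cite{Lub86}. The degree estimate at the end of the proof of Lemma~\ref{lem:miss} is an asymptotic form of an inequality of de Caen~\cite{Cae98}. Deleting batches of independently sampled colour classes with the help of the local lemma is a strategy used by Kahn~\cite{Kah96} for edge-colouring. Bounding an upper tail by a high moment is a standard device, see e.g.~\cite{JOR04}.

\subsubsection*{Structure of the proof}

For $0\le\sigma<1$ and an integer $D\ge0$, let $\cG_\sigma(D)$ be the class of graphs of maximum degree at most $D$ in which every neighbourhood spans at most $(1-\sigma)D^2/2$ edges. This class is closed under taking subgraphs. In Subsection~\ref{sub:sampling} we construct one colour class. In Subsection~\ref{sub:nibble} we show that deleting $m$ of them lowers the parameter $D$ by nearly $(1+\sigma/2)m$. Induction on $D$ finishes the proof in Subsection~\ref{sub:proof}. Asymptotic notation refers to $D\to\infty$ with $\sigma$ and the constants $a,b,c$ fixed, and is uniform over the graphs and sets considered.

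\subsection{Sampling independent sets}\label{sub:sampling}

In this subsection $G$ is $D$-regular, and $n=D+1$ is the size of each closed neighbourhood. Take a random labelling and let
\[
\bI=\{v\in V(G) : v\text{ is first in }N[v]\}.
\]
This is an independent set that contains each vertex with probability $1/n$.

\begin{lemma}\label{lem:miss}
Let $v\in V(G)$, let $P$ be the set of ordered pairs of distinct nonadjacent vertices in $N[v]$, and write $|P|=sn^2$. Then
\[
\Prob[\bI\cap N[v]=\varnothing]\ge\frac{s}{2+s}.
\]
\end{lemma}

\begin{proof}
We may assume that $s>0$. Let $X=|\bI\cap N[v]|$, so that $\E[X]=1$. For $(u,w)\in P$, let $A_{uw}$ be the event that
\[
w\text{ is first in }N[u]\cup N[v]\cup N[w]\quad\text{and}\quad u\text{ is first in }N[u].
\]
If $A_{uw}$ occurs, then $u,w\in\bI$ and $w$ is first in $N[v]$. In any outcome, therefore, the events that occur share the same $w$ and have distinct vertices $u\in(\bI\cap N[v])\setminus\{w\}$. So at most $\max\{X-1,0\}$ of them occur, and
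\[
\sum_{(u,w)\in P}\Prob[A_{uw}]\le\E[\max\{X-1,0\}]=\E[X]-1+\Prob[X=0]=\Prob[X=0].
\]

For $u\in N[v]$, define $x_u\in[0,1]$ by $x_un=|N[v]\setminus N[u]|$. By regularity, $|N[u]\setminus N[v]|=x_un$ too. Hence $|N[u]\cup N[v]\cup N[w]|\le(1+x_u+x_w)n$. As $w\notin N[u]$ for $(u,w)\in P$, we may apply~\eqref{eq:first} to obtain
\begin{equation}\label{eq:star}
\Prob[X=0]\ge\frac{1}{n^2}\sum_{(u,w)\in P}\frac{1}{1+x_u+x_w}.
\end{equation}

Exactly $x_un$ pairs in $P$ begin with $u$, so $\sum_{u\in N[v]}x_u=sn$. Since $(1-x_u)(1-x_w)\ge0$, we have
\[
\sum_{(u,w)\in P}(1+x_u+x_w)\le\sum_{(u,w)\in P}(2+x_ux_w)\le2|P|+(sn)^2=(2+s)|P|.
\]
Thus the denominators in~\eqref{eq:star} have average at most $2+s$. By convexity of $t\mapsto1/t$, the sum in~\eqref{eq:star} is at least $|P|/(2+s)$, as required.
\end{proof}

A vertex whose closed neighbourhood is missed by $\bI$ can be given another chance. Let $R=\lceil\log D\rceil$, and let $\bI_1,\dots,\bI_R$ be the copies of $\bI$ given by $R$ independent random labellings of $G$. Define
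\[
\bJ=\bigcup_{r=1}^R\{v\in\bI_r : \bI_q\cap N[v]=\varnothing\text{ for all }q<r\}.
\]
Adjacent vertices cannot enter $\bJ$ in the same round, because each $\bI_r$ is independent. Nor can they enter in different rounds, because the earlier excludes the later. So $\bJ$ is an independent set. Note also that the event $v\in\bJ$ depends only on the labels of vertices within distance $2$ of $v$.

\begin{lemma}\label{lem:hit}
Fix $0\le\sigma<1$ and $0<a<1+\sigma/2$. If $D$ is large enough and $G\in\cG_\sigma(D)$ is $D$-regular, then every $S\subseteq V(G)$ with $|S|\le2\sqrt D$ satisfies
\[
\Prob[\bJ\cap S\ne\varnothing]\ge\frac{a|S|}{D}.
\]
\end{lemma}

\begin{proof}
Given a vertex $v$, let $s\le1$ be as in Lemma~\ref{lem:miss}. We have $sn^2\ge D(D-1)-(1-\sigma)D^2$, so $s\ge\sigma-o(1)$. Summing over the round in which $v$ enters $\bJ$ gives
\[
\Prob[v\in\bJ]\ge\frac1n\sum_{r=1}^{R}\left(\frac{s}{2+s}\right)^{r-1}
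\ge\frac{(1-3^{-R})(1+s/2)}{n}\ge\frac{1+\sigma/2-o(1)}{D}.
\]

If distinct vertices $u,w$ both lie in $\bI$, then they are nonadjacent, one of them is first in $N[u]\cup N[w]$, and the other is first in its own closed neighbourhood. So $\Prob[u,w\in\bI]\le2/n^2$ by~\eqref{eq:first}. For $q\ne r$ we have $\Prob[u\in\bI_q,\ w\in\bI_r]=1/n^2$. A union bound now gives $\Prob[u,w\in\bJ]\le2R^2/n^2$, and hence
\[
\Prob[\bJ\cap S\ne\varnothing]
\ge\sum_{v\in S}\Prob[v\in\bJ]-\binom{|S|}{2}\frac{2R^2}{n^2}
\ge|S|\left(\frac{1+\sigma/2-o(1)}{D}-\frac{|S|R^2}{n^2}\right).
\]
The lemma follows because $|S|R^2/n^2=o(1/D)$.
\end{proof}

\subsection{One nibble}\label{sub:nibble}

\begin{lemma}\label{lem:nibble}
Fix $0\le\sigma<1$ and $0<b<1+\sigma/2$. Let $D$ be a large enough integer, and set $m=\lceil D^{2/3}\rceil$ and $D'=\lfloor D-bm\rfloor$. Every $G\in\cG_\sigma(D)$ has $m$ independent sets whose deletion leaves a graph in $\cG_\sigma(D')$.
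\end{lemma}

\begin{proof}
By a standard reduction, we may assume that $G$ is $D$-regular. Indeed, take two copies of $G$ and join each vertex of degree less than $D$ to its twin. The new edges lie in no triangle, so the new graph is in $\cG_\sigma(D)$. Repeating this produces a $D$-regular supergraph of $G$ in $\cG_\sigma(D)$, and the conclusion for that graph implies the conclusion for $G$.

Fix $a$ with $b<a<1+\sigma/2$, and set $k=\lfloor\sqrt D\rfloor$ and $\mu=e^{-am/D}$. Sample $m$ copies of $\bJ$ independently, and let $U$ be the set of vertices that lie in none of them. By Lemma~\ref{lem:hit},
\begin{equation}\label{eq:survive}
\Prob[S\subseteq U]\le\left(1-\frac{a|S|}{D}\right)^m\le\mu^{|S|}\qquad\text{whenever }|S|\le2k.
\end{equation}

\begin{claim}\label{claim:tail}
Fix $c>0$ and $j\in\{1,2\}$. Let $\cF$ be a family of at most $cD^j$ sets of $j$ vertices, with each vertex in at most $D^{j-1}$ of them. If $Z$ is the number of members of $\cF$ contained in $U$, then
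\[
\Prob[Z>c(D')^j]\le e^{-\Omega(D^{1/6})}.
\]
\end{claim}

\begin{proof}
By~\eqref{eq:survive},
\[
\E[Z^k]\le\sum_{F_1,\dots,F_k\in\cF}\mu^{|F_1\cup\dots\cup F_k|}\le\left(c\mu^jD^j+2kD^{j-1}\right)^k.
\]
To see the second inequality, choose $F_1,\dots,F_k$ in turn. The sets chosen before $F_i$ cover at most $2k$ vertices, so at most $2kD^{j-1}$ choices of $F_i$ meet them. Each such choice multiplies the summand by at most $1$, and every other choice multiplies it by $\mu^j$.

Since $k=o(m)$ and $m=o(D)$, Markov's inequality gives
\[
\Prob[Z>c(D')^j]
\le\left(\frac{\mu^j+2k/(cD)}{(D'/D)^j}\right)^k
=\left(\frac{1-(ja+o(1))m/D}{1-(jb+o(1))m/D}\right)^k
\le e^{-(a-b-o(1))km/D}.
\]
This proves the claim, as $km/D=(1+o(1))D^{1/6}$.
\end{proof}

For each vertex $v$, let $B_v$ be the event that $N(v)\cap U$ has more than $D'$ vertices or spans more than $(1-\sigma)(D')^2/2$ edges. Apply Claim~\ref{claim:tail} to the singletons in $N(v)$ with $j=1$ and $c=1$, and to the edges of $G[N(v)]$ with $j=2$ and $c=(1-\sigma)/2$. This gives $\Prob[B_v]\le e^{-\Omega(D^{1/6})}$.

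The event $B_v$ is determined by the labels of vertices within distance $3$ of $v$. It is therefore mutually independent of the events $B_w$ with $w$ at distance more than $6$ from $v$, that is, of all but at most $(D+1)^6$ others. For large $D$, the local lemma provides an outcome in which no $B_v$ occurs, and then $G[U]\in\cG_\sigma(D')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First fix $0\le\sigma<1$ and $0<b<1+\sigma/2$. Choose an integer $D_0=D_0(\sigma,b)$ such that, for all $D\ge D_0$, Lemma~\ref{lem:nibble} applies and $0\le D'<D$. We show by induction on $D$ that
\begin{equation}\label{eq:induction}
\chi(G)\le D/b+D_0\qquad\text{for all }G\in\cG_\sigma(D).
\end{equation}
If $D<D_0$, then greedy colouring uses at most $D+1\le D_0$ colours. Otherwise, spend one colour on each of the $m$ independent sets from Lemma~\ref{lem:nibble} and colour the rest by induction. This gives $\chi(G)\le m+D'/b+D_0\le D/b+D_0$.

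It remains to make the threshold independent of $\sigma$. Given $\iota>0$, let $K=\lceil4/\iota\rceil$. For each $\tau\in\{0,1/K,\dots,(K-1)/K\}$, define $b_\tau<1+\tau/2$ by $1/b_\tau=2/(2+\tau)+\iota/4$. Let $C$ be the largest of the $K$ numbers $D_0(\tau,b_\tau)$, and set $\Delta_0=2C/\iota$.

Now let $0<\sigma\le1$, and let $G$ be $\sigma$-sparse with $\Delta=\Delta(G)\ge\Delta_0$. Take the value $\tau$ for which $\tau<\sigma\le\tau+1/K$. Then $G\in\cG_\tau(\Delta)$. The function $t\mapsto2/(2+t)$ is $1$-Lipschitz on $[0,1]$, so~\eqref{eq:induction} yields
\[
\chi(G)\le\left(\frac{2}{2+\tau}+\frac{\iota}{4}\right)\Delta+C
\le\left(\frac{2}{2+\sigma}+\iota\right)\Delta
=\left(1-\frac{\sigma}{2+\sigma}+\iota\right)\Delta.\qedhere
\]
\end{proof}

\section{One adaptation of Theorem~\ref{thm:main}}\label{sec:Vu}

A codegree condition bounds each $x_u$ from below, which allows a better estimate of the sum in~\eqref{eq:star}.

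\begin{proof}[Proof of Theorem~\ref{thm:Vu}]
Fix $0<\cosigma<1$. In place of $\cG_\sigma(D)$, use the class of graphs of maximum degree at most $D$ in which adjacent vertices have at most $(1-\cosigma)D$ common neighbours. This class too is closed under taking subgraphs and under the doubling in the proof of Lemma~\ref{lem:nibble}.

Let $G$ be a $D$-regular member of the class, with $D$ large, and keep the notation of Lemma~\ref{lem:miss}. Every $u\in N(v)$ has $x_u\ge y$, where $y=(\cosigma D-1)/n>0$. The function
\[
(1+x+x')\left(\frac1x+\frac1{x'}\right)=2+\frac{1+x'}{x}+\frac{1+x}{x'}
\]
is convex in each variable. Its values at the corners of $[y,1]^2$ are $4+2/y$, $3+y+2/y$ and $6$, so it is at most $4+2/y$ on that square. Each $u\in N(v)$ begins $x_un$ pairs of $P$ and ends as many, while $v$ is in none. Thus~\eqref{eq:star} gives
\[
\Prob[\bI\cap N[v]=\varnothing]
\ge\frac{1}{n^2(4+2/y)}\sum_{(u,w)\in P}\left(\frac1{x_u}+\frac1{x_w}\right)
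=\frac{2nD}{n^2(4+2/y)}=\eps-o(1),
\]
where $\eps=\cosigma/(1+2\cosigma)\le1/3$.

With this ratio in the geometric series, the proof of Lemma~\ref{lem:hit} works for every $0<a<1/(1-\eps)$. In the proof of Lemma~\ref{lem:nibble}, let $B_v$ instead be the event that $|N(v)\cap U|>D'$ or that $|N(u)\cap N(v)\cap U|>(1-\cosigma)D'$ for some $u\in N(v)$. By $D+1$ applications of Claim~\ref{claim:tail} with $j=1$, we still have $\Prob[B_v]\le e^{-\Omega(D^{1/6})}$, and the dependencies are unchanged. So Lemma~\ref{lem:nibble}, and with it~\eqref{eq:induction}, holds for the new class and every $0<b<1/(1-\eps)$.

Finally, $\eps$ is a $1$-Lipschitz function of $\cosigma$ on $[0,1]$. We may therefore round $\cosigma$ down as in Subsection~\ref{sub:proof}, using $\chi\le\Delta+1$ when it is rounded to $0$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:HJK} rests on one estimate for a random ordering of the vertices, Lemma~\ref{lem:miss}. Resampling turns that estimate into a large random independent set, and a moment calculation with the local lemma turns the independent set into a colouring.

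Two limitations of~\cite{HJK22} remain. Each colour is offered to the whole of the remaining graph at once, so the argument does not extend directly to list colouring. Also, the saving tends to $1/3$ as $\sigma\to1$, whereas the optimal saving tends to $1$ by~\cite{AKS99}. For small $\sigma$, the optimal saving lies between $\sigma/2-\sigma^2/4$ and $\sigma/2+\sigma^2/8+O(\sigma^3)$, and it would be interesting to determine its second-order term.

\end{document}
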